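\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Sp}{\mathcal{S}^r_d(\Sigma^{\A})}
\newcommand{\HK}{\mathsf{H}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\PP}{\mathsf{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Splines on general hyperplane arrangements]{Trivariate Splines on General Hyperplane Arrangements and a Threshold for Koszul Homology}
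\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma^\A$ be the fan of $n$ general planes through the origin of $\RR^3$. The dimension of the space $\Sp$ of homogeneous $C^r$ splines of degree $d$ is known for all $d$ when $n\le 5$ and when $n\ge\binom{r+3}{2}$. We treat the range in between, and show that there is a threshold near $d=2r+r\sqrt{2/n}$. Below the threshold, every spline is a combination of products of at most two truncated powers. Above it, the first Koszul homology of the powers of the defining forms vanishes, and the dimension is given by the Hilbert polynomial. The undecided degrees lie in an interval of length $O(r\log n/n+\sqrt n/r)$. As consequences we obtain: 1) the asymptotics of the postulation number, and 2) the entire Hilbert function of the spline module for almost all $r\le n^{1-\epsilon}$ as $n\to\infty$.
\end{abstract}
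\maketitle

\section{Introduction}

A spline is a function that is polynomial on each cell of a subdivision and has a prescribed number of continuous derivatives where cells meet. Splines are basic tools in approximation and numerical analysis \cite{LS}, and the first question about a space of splines is its dimension. Since the work of Billera \cite{Bil} and of Schenck and Stillman \cite{SS}, this question has been studied through commutative algebra, and especially through ideals generated by powers of linear forms \cite{GS}.

When a planar region is divided by straight cuts, the dimension is known in every degree \cite{CW,SS}. The local model for the same problem in space is the fan $\Sigma^\A$ of an arrangement $\A=\{H_1,\dots,H_n\}$ of planes through the origin of $\RR^3$. Let $\Sp$ be the space of $C^r$ functions that agree with a form of degree $d$ on each chamber of $\A$, and let $\ell_i$ be a linear form defining $H_i$. The arrangement is \emph{generic} if no three of its planes contain a common line.

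Checa, DiPasquale, Maz\'on, Nguyen, Sega, Udanshive, Van Tuyl and Villamizar \cite{CDM} expressed $\dim\Sp$, for generic $\A$, in terms of the Koszul homology of $\ell_1^{r+1},\dots,\ell_n^{r+1}$. They computed it in all degrees when $n\le5$, when $r\le 1$, and when these powers span all forms of degree $r+1$, which requires $n\ge\binom{r+3}{2}$. They also showed that already for six planes the dimension depends on more than genericity. It is therefore natural to ask for the dimension when $\A$ is \emph{general}, that is, when it lies in a suitable dense Zariski open set.

There are two natural candidates for the answer. With the convention that $\binom a2=0$ for $a<2$, they are
\begin{align*}
\TT(d)&=\binom{d+2}{2}+n\binom{d-r+1}{2}+\binom n2\binom{d-2r}{2},\\
\PP(d)&=2\binom{d+2}{2}+2\binom n2\binom{d-2r}{2}.
\end{align*}
The first counts the combinations, with polynomial coefficients, of the functions $1$, $(\ell_i)_+^{r+1}$ and $(\ell_i)_+^{r+1}(\ell_j)_+^{r+1}$, where $u_+=\max\{u,0\}$. The second agrees with the Hilbert polynomial of the spline module for $d\ge 2r$. Our main result says that the dimension passes abruptly from the first to the second.

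\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $n\ge4$ and $r\ge0$, let $\A$ be a general central arrangement of $n$ planes in $\RR^3$, and put
\[
d_0=2r+\frac12+(r+1)\sqrt{\frac2n},\qquad
\eta=C\left(\frac{(r+1)\log n}{n}+\frac{\sqrt n}{r+1}\right).
\]
Then
\[
\dim\Sp=\begin{cases}\TT(d)&\text{if }0\le d<d_0-\eta,\\ \PP(d)&\text{if }d>d_0+\eta.\end{cases}
\]
\end{theorem}

\noindent
Theorem~\ref{thm:explicit} is a version with explicit constants. Both ranges are sharp up to the error term. In particular the \emph{postulation number}, which is the last degree where the Hilbert function and the Hilbert polynomial differ, lies within $\eta+1$ of $d_0$ (Corollary~\ref{cor:post}).

When $\sqrt n\ll r\ll n/\log n$, the interval $[d_0-\eta,d_0+\eta]$ is short. It then contains at most one integer, and usually none. So for fixed $0<\epsilon<\frac12$ and $n\to\infty$, Theorem~\ref{thm:main} gives the dimension in \emph{every} degree for almost all $r\le n^{1-\epsilon}$ (Corollary~\ref{cor:almost}). The complete computation in \cite[Theorem 7.3]{CDM} requires $r<\sqrt{2n}$.

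We compare this with what can be deduced from the ideal $I=\langle\ell_1^{r+1},\dots,\ell_n^{r+1}\rangle$. Write $d=2r+cr/\sqrt n$, with $n$ and $r/\sqrt n$ large. The regularity bound of \cite[Theorem 5.6]{CDM} gives $\dim\Sp=\PP(d)$ for $c>2\sqrt2$. By apolarity, the Hilbert function of $I$ is governed by fat points in the plane. Much is known about general fat points \cite{Dum,Roe}, and Nagata's conjecture has recently been proved \cite{Nag}. However, the method of \cite{CDM} needs $d>2\operatorname{reg}(I)$, and a dimension count shows that this forces $c\ge2-o(1)$. In the other direction, the absence of syzygies of low degree can give $\dim\Sp=\TT(d)$ only for $c\le1+o(1)$. The true threshold is $c=\sqrt2$, and our proof does not use these results on fat points.

To prove Theorem~\ref{thm:main} we dualize the Koszul complex. This produces a linear system with one unknown form for each plane and one block of equations for each pair of planes, much as in the rigidity theory of frameworks \cite{Whi}. We divide the planes into two groups and move one group by a torus action. In the limit, each block joining the two groups breaks into two halves, and each half involves only one unknown form. This halving accounts for the factor $\sqrt2$. We then repeat the construction inside each group.

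The main difficulty is that the system always has a large space of trivial solutions. To prove vanishing of homology, the limit must have no more solutions than that. We achieve this with one particular grading, for which the surviving solutions lie along two sides of the triangle of monomials and can be counted exactly. Torus degenerations for interpolation by a single form go back to Ciliberto and Miranda \cite{CM}, Dumnicki \cite{Dum} and Draisma \cite{Dra}, and Lemma~\ref{lem:torus} is a variant of their method.

We do not determine the dimension inside the interval $[d_0-\eta,d_0+\eta]$, where both formulas can fail (Example~\ref{ex:zero}). We treat only constant smoothness. Our constants are large, so the theorem says nothing new about small arrangements such as the six planes of \cite[Example 6.6]{CDM}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} recalls the results we need from \cite{CDM} and sets up the dual linear system. Section~\ref{sec:interp} contains interpolation statements for a single form, and Section~\ref{sec:split} describes the degeneration. We prove the formula $\TT(d)$ in Section~\ref{sec:low} and the formula $\PP(d)$ in Section~\ref{sec:high}. Section~\ref{sec:threshold} deduces Theorem~\ref{thm:main} and its consequences.

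\section{Preliminaries}\label{sec:prelim}

Throughout, $R=\RR[x,y,z]$ and $k=r+1$. We write $p_i\in\RR^3$ for the vector of coefficients of $\ell_i$.

\subsection{Splines and the Koszul complex}
The Koszul complex of $\ell_1^k,\dots,\ell_n^k$ begins
\[
\bigoplus_{i<j}R(-2k)\xrightarrow{\ \kappa_2\ }\bigoplus_iR(-k)\xrightarrow{\ \kappa_1\ }R,
\]
where $\kappa_1(\mathbf e_i)=\ell_i^k$ and $\kappa_2(\mathbf e_{ij})=\ell_j^k\mathbf e_i-\ell_i^k\mathbf e_j$. Put $\HK_0=\operatorname{coker}\kappa_1$ and $\HK_1=\ker\kappa_1/\operatorname{im}\kappa_2$.

\begin{theorem}[{\cite[Theorem 4.3, Proposition 5.5(2), Theorem 5.6(2)]{CDM}}]\label{thm:CDM}
Let $\A$ be generic with $n\ge4$ planes.
\begin{enumerate}
\item $\dim\Sp=\PP(d)+\dim(\HK_1)_d-\dim(\HK_0)_d$ for all $d\ge0$.
\item $(\HK_0)_d=0$ for $d>2r$.
\item $\dim\Sp=\PP(d)$ for $d>4r+2$.
\end{enumerate}
\end{theorem}

Taking the Euler characteristic of the three terms above, we obtain
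\begin{align}
\dim\Sp&=\TT(d)+\dim(\ker\kappa_2)_d&&\text{for }d\ge0,\label{eq:T}\\
\dim\Sp&=\PP(d)+\dim(\HK_1)_d&&\text{for }d>2r.\label{eq:P}
\end{align}
In particular $\dim\Sp=\TT(d)$ for $d<2k$.

\begin{remark}
For generic $\A$, the splines $1$, $(\ell_i)_+^k$ and $(\ell_i)_+^k(\ell_j)_+^k$ with $i<j$ are linearly independent over $R$. Indeed, the alternating sum over the four chambers around a ray of $H_i\cap H_j$ isolates the coefficient of $(\ell_i)_+^k(\ell_j)_+^k$. Once these coefficients vanish, the jump across a wall in $H_i$ isolates the coefficient of $(\ell_i)_+^k$. Hence $\dim\Sp=\TT(d)$ exactly when these splines generate $\Sp$.
\end{remark}

\subsection{General points}
Each statement about general points below concerns the ranks of finitely many matrices whose entries are polynomials over $\mathbb Q$ in the coordinates of the points. (By Theorem~\ref{thm:CDM}(3), only finitely many degrees matter for given $n$ and $r$.) These ranks are all maximal on a dense Zariski open set, and they may be computed at points with algebraically independent coordinates. We often use semicontinuity in the following form: if we specialize the points, apply invertible row and column operations, and pass to a limit, then the rank can only drop.

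\subsection{The dual system}

\begin{notation}
From now on $d=2k+s$ with $s\ge0$, and
\[
e=k+s,\qquad E=(s+1)(e+1).
\]
Let $\Delta_m=\{\beta\in\ZZ_{\ge0}^3:\beta_1+\beta_2+\beta_3=m\}$, so that $|\Delta_m|=\binom{m+2}2$. Let $D=\RR[X,Y,Z]$. We write $X^\beta$ for the monomial with exponent $\beta$ and $\partial^\gamma$ for the partial derivative with multi-index $\gamma$. For $P\subseteq\Delta_e$, the span of the $X^\beta$ with $\beta\in P$ is denoted $D_P$. If $w(\beta)=w_1\beta_1+w_2\beta_2+w_3\beta_3$ is a real linear form and $t>0$, then $t^wq$ is the point obtained from $q\in\RR^3$ by multiplying its coordinates by $t^{w_1},t^{w_2},t^{w_3}$.
\end{notation}

The ring $R$ acts on $D$ by differentiation, written $g\circ F$. This identifies $D_m$ with the dual of $R_m$ (see \cite{EI}). For $F\in D_e$ and $\gamma\in\Delta_s$ we have $\partial^\gamma(\ell_j^k\circ F)=k!\,\partial^\gamma F(p_j)$.

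\begin{definition}
A tuple $(F_1,\dots,F_\nu)\in D_e^\nu$ is \emph{compatible} if $\ell_j^k\circ F_i=\ell_i^k\circ F_j$ for all $i<j$. Equivalently,
\begin{equation}\label{eq:compat}
\partial^\gamma F_i(p_j)=\partial^\gamma F_j(p_i)\qquad(i<j,\ \gamma\in\Delta_s).
\end{equation}
The tuple is \emph{integrable} if there is $F\in D_d$ with $F_i=\ell_i^k\circ F$ for all $i$. For $P\subseteq\Delta_e$, let $\phi(\nu,P)$ be the dimension of the space of compatible tuples in $D_P^\nu$ when $p_1,\dots,p_\nu$ are general.
\end{definition}

Transposing $\kappa_1$ and $\kappa_2$ in degree $d$ gives the following lemma.

\begin{lemma}\label{lem:dual}
We have $(\ker\kappa_2)_d=0$ if and only if the equations \eqref{eq:compat} are linearly independent on $D_e^n$. We have $(\HK_1)_d=0$ if and only if every compatible tuple in $D_e^n$ is integrable.
\end{lemma}

\section{Interpolation with partial jets}\label{sec:interp}

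In this section we impose on a single form only some of the conditions that define a fat point. For $Q\subseteq\Delta_e$, subsets $\Gamma_1,\dots,\Gamma_\nu\subseteq\Delta_s$, and general points $q_1,\dots,q_\nu\in\RR^3$, put
\[
U(Q;\Gamma_1,\dots,\Gamma_\nu)=\{G\in D_Q:\partial^\gamma G(q_j)=0\text{ for all }j\text{ and all }\gamma\in\Gamma_j\}.
\]
We write $U(Q;\Gamma^\nu)$ when every $\Gamma_j$ equals $\Gamma$. Let $a^{\underline b}=a(a-1)\cdots(a-b+1)$ and $\beta^{\underline\gamma}=\beta_1^{\underline{\gamma_1}}\beta_2^{\underline{\gamma_2}}\beta_3^{\underline{\gamma_3}}$, so that $\partial^\gamma X^\beta(q)=\beta^{\underline\gamma}q^{\beta-\gamma}$.

\begin{lemma}\label{lem:torus}
Let $\rho$ be the rank of the matrix $(\beta^{\underline\gamma})_{\gamma\in\Gamma_\nu,\,\beta\in Q}$. There is a set $B\subseteq Q$ with $|B|=\rho$ such that
\[
\dim U(Q;\Gamma_1,\dots,\Gamma_\nu)\le\dim U(Q\setminus B;\Gamma_1,\dots,\Gamma_{\nu-1}).
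\]
\end{lemma}

\begin{proof}
Choose $w$ injective on $\Delta_e$ and take $q_\nu=t^w(1,1,1)$. Up to scaling rows, the conditions at $q_\nu$ have matrix $(\beta^{\underline\gamma}t^{w(\beta)})$. Choose a basis of the row space of $(\beta^{\underline\gamma})$ in which the $w$-largest nonzero positions of the rows are distinct, and let $B$ be the set of these positions. As $t\to\infty$, the corresponding normalized conditions tend to the vanishing of the coefficients of the $X^\beta$ with $\beta\in B$. Now apply semicontinuity.
\end{proof}

\begin{corollary}\label{cor:pack}
We have $\dim U(Q;\Gamma^\nu)\le\max\{|Q|-\nu|\Gamma|,\ s(e+1)\}$. In particular, the $\nu|\Gamma|$ conditions are independent on $D_Q$ if $|Q|\ge\nu|\Gamma|+s(e+1)$.
\end{corollary}

\begin{proof}
The functions $\beta\mapsto\beta^{\underline\gamma}$ with $\gamma\in\Delta_s$ are linearly independent on $\Delta_e$, because multiplication by $(x+y+z)^k$ is injective on $R_s$. They are polynomials of degree at most $s$ in $(\beta_1,\beta_3)\in\{0,\dots,e\}^2$. A nonzero polynomial of degree at most $s$ has at most $s(e+1)$ zeros in this grid \cite{Sch}. So if $|Q|>s(e+1)$, Lemma~\ref{lem:torus} applies with $\rho=|\Gamma|$, and we conclude by induction on $\nu$. If $|Q|\le s(e+1)$ or $\nu=0$, the bound is clear.
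\end{proof}

The next lemma removes the small space that Corollary~\ref{cor:pack} leaves over.

\begin{lemma}\label{lem:clean}
Let $V\subseteq\RR[X,Z]$ be a vector space of polynomials of degree at most $e$, and let $m\ge1$ be an integer. If
\[
\nu\ge\frac{\dim V}{m^2}+\frac{2(e+1)}m+1,
\]
then no nonzero element of $V$ has multiplicity at least $2m-1$ at $\nu$ general points of $\RR^2$.
\end{lemma}

\begin{proof}
It suffices to find one suitable set of at most $\nu$ points. The existence of such a set is an open condition on $V$, and it is invariant under affine changes of coordinates. So we may replace $V$ by a limit of its images under such changes.

Substituting $(tX,t^{e+1}Z)$ for $(X,Z)$ and letting $t\to0$, we make $V$ monomial. Next substitute $1+tX$ for $X$ and let $t\to0$. The span of any $h$ distinct powers of $X$ tends to $\RR[X]_{<h}$, by the Vandermonde determinant. After doing the same with $Z$, we have
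\[
V=\bigoplus_{b\ge0}Z^b\,\RR[X]_{<\lambda_b},\qquad e+1\ge\lambda_0\ge\lambda_1\ge\cdots,\qquad\lambda_b=0\text{ for }b>e.
\]
For each integer $l$ with $0\le l\le e/m$, place $\lceil\lambda_{lm}/m\rceil$ points on the line $Z=l$. Since $\sum_l\lambda_{lm}\le\lambda_0+(\dim V)/m$, this uses at most $\nu$ points.

Suppose $f\in V$ has multiplicity at least $2m-1$ at all of them. For $j<m$, the polynomial $\partial_Z^jf(X,0)$ has degree less than $\lambda_0$ and has $\lceil\lambda_0/m\rceil$ zeros of order at least $m$, so it vanishes. Thus $f=Z^mf_1$ with $f_1\in\bigoplus_bZ^b\RR[X]_{<\lambda_{b+m}}$. The same argument applies to $f_1$ and the line $Z=1$. Continuing in this way gives $f=0$.
\end{proof}

\begin{notation}
Put
\[
\theta(\beta)=\beta_1-\beta_3,\qquad \Delta_e^\circ=\{\beta\in\Delta_e:\beta_1<k,\ \beta_3<k\}.
\]
Each level set of $\theta$ in $\Delta_m$ has at most $m+1$ elements. Exchanging $X$ and $Z$ preserves $\Delta_e^\circ$ and changes the sign of $\theta$, so each of the next two statements has a mirror image.
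\end{notation}

\begin{proposition}\label{prop:half}
Let $s\ge1$, and let $a$ be an integer with $1\le a\le(s+1)/2$. Suppose that $\Gamma\subseteq\Delta_s$ contains every $\gamma\in\Delta_s$ with $\theta(\gamma)\le-a$, and that
\[
\nu|\Gamma|\ge|Q|+83E.
\]
Then every nonzero $G\in U(Q;\Gamma^\nu)$ satisfies $\deg_ZG<(s+a)/2$.
\end{proposition}

\begin{proof}
Let $h=\lceil(s+a)/2\rceil$. Then $h\le s$ and $s-h+1\ge(s+1)/4$. Every $\gamma\in\Delta_s$ with $\gamma_3\ge h$ has $\theta(\gamma)\le s-2h\le-a$, so it lies in $\Gamma$. By Euler's formula, $\partial_Z^hG$ has multiplicity at least $s-h+1$ at each $q_j$. Put $m=\lceil(s-h+1)/2\rceil$, so that $2m-1\le s-h+1$ and $m\ge(s+1)/8$.

By Corollary~\ref{cor:pack}, the first $\lceil|Q|/|\Gamma|\rceil$ points cut out a subspace $U\subseteq D_Q$ of dimension at most $s(e+1)$. Since $|\Gamma|\le(s+1)^2$, at least $82(e+1)/(s+1)$ points remain, and they are general with respect to $U$. Moreover
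\[
\frac{s(e+1)}{m^2}+\frac{2(e+1)}m+1\le81\,\frac{e+1}{s+1}.
\]
Setting $Y=1$ and applying Lemma~\ref{lem:clean} to $\partial_Z^hU$, we get $\partial_Z^hG=0$.
\end{proof}

The forms that survive Proposition~\ref{prop:half} can be counted one power of $Z$ at a time.

\begin{lemma}\label{lem:rows}
Let $Q\subseteq\Delta_e^\circ$ and $0\le\alpha\le s$. Suppose that $0\le m_j\le s-\alpha+1$ and that $\Gamma_j$ contains $(u,s-\alpha-u,\alpha)$ for $0\le u<m_j$. Let $U_\alpha$ be the space of forms in $U(Q;\Gamma_1,\dots,\Gamma_\nu)$ of degree at most $\alpha$ in $Z$, with $U_{-1}=0$. Then
\[
\dim U_\alpha/U_{\alpha-1}\le\Big(k-\sum_jm_j\Big)_+.
\]
\end{lemma}

\begin{proof}
Let $Q_\alpha=\{\beta\in Q:\beta_3=\alpha\}$, a set with at most $k$ elements. The listed derivatives kill all terms of degree less than $\alpha$ in $Z$. So $U_\alpha/U_{\alpha-1}$ embeds in the subspace of $D_{Q_\alpha}$ defined by the listed conditions.

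On the line $\beta_3=\alpha$, the conditions at $q_j$ correspond to the functions $\beta_1^{\underline u}\,\beta_2^{\underline{s-\alpha-u}}$ for $0\le u<m_j$, where $\beta_2=e-\alpha-\beta_1$. These are linearly independent, since their values at $\beta_1=0,\dots,m_j-1$ form a triangular matrix with nonzero diagonal. They have the common factor $\beta_2^{\underline{s-\alpha-m_j+1}}$, and the quotients are polynomials in $\beta_1$ of degree less than $m_j$. Hence the quotients span all such polynomials.

The common factor has no zero on $Q_\alpha$, because $\beta_1<k$ gives $\beta_2>s-\alpha$. So these functions have rank $\min\{m_j,|Q'|\}$ on every subset $Q'\subseteq Q_\alpha$. Repeated use of Lemma~\ref{lem:torus} completes the proof.
\end{proof}

\section{Splitting an arrangement in two}\label{sec:split}

We now degenerate the system \eqref{eq:compat}. Let $J'$ and $J''$ be disjoint index sets of sizes $\nu'$ and $\nu''$.

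\begin{definition}
Let $Q',Q''\subseteq\Delta_e$, let $w$ be a real linear form, and let $c\in\RR$. The \emph{crossing system} has unknowns $G_i\in D_{Q'}$ for $i\in J'$ and $G_j\in D_{Q''}$ for $j\in J''$. Given points $q_i$ and $q_j$, it has one equation for each $(i,j,\gamma)\in J'\times J''\times\Delta_s$:
\[
\begin{aligned}
\partial^\gamma G_i(q_j)&=0&&\text{if }w(\gamma)<c,\\
\partial^\gamma G_j(q_i)&=0&&\text{if }w(\gamma)>c,\\
\partial^\gamma G_i(q_j)&=\partial^\gamma G_j(q_i)&&\text{if }w(\gamma)=c.
\end{aligned}
\]
Equations of the last kind are called \emph{ties}. Unless stated otherwise, the points are general.
\end{definition}

\begin{proposition}\label{prop:split}
Let $P\subseteq\Delta_e$, let $w$ and $c$ be arbitrary, and let $b',b''\in\RR\setminus w(P)$. Put
\[
P'=\{\beta\in P:w(\beta)<b'\},\qquad P''=\{\beta\in P:w(\beta)>b''\},
\]
and put $Q'=P\setminus P'$ and $Q''=P\setminus P''$. Then the system \eqref{eq:compat} on $D_P^{\nu'+\nu''}$ degenerates to the direct sum of three systems: \eqref{eq:compat} on $D_{P'}^{\nu'}$, \eqref{eq:compat} on $D_{P''}^{\nu''}$, and the crossing system. Consequently:
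\begin{enumerate}
\item If the solutions of the crossing system form a space of dimension $\chi$, then
\[
\phi(\nu'+\nu'',P)\le\phi(\nu',P')+\phi(\nu'',P'')+\chi.
\]
\item If each of the three systems has independent equations for general points, then so does the original system.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $p_i=q_i$ for $i\in J'$ and $p_j=t^wq_j$ for $j\in J''$. Rescale the unknowns by writing
\[
F_i=\sum_{\beta\in P}t^{-(w(\beta)-b')_+}g_{i\beta}X^\beta,\qquad
F_j=\sum_{\beta\in P}t^{\,b'-c-(w(\beta)-b'')_+}g_{j\beta}X^\beta.
\]
Write $\sum_\beta g_{i\beta}X^\beta=N_i+G_i$ with $N_i\in D_{P'}$ and $G_i\in D_{Q'}$. Similarly write $\sum_\beta g_{j\beta}X^\beta=N_j+G_j$ with $N_j\in D_{P''}$ and $G_j\in D_{Q''}$.

We have $\partial^\gamma X^\beta(t^wq)=t^{w(\beta)-w(\gamma)}\partial^\gamma X^\beta(q)$. So for $i,i'\in J'$ and $j,j'\in J''$,
\begin{align*}
\partial^\gamma F_i(p_{i'})&=\partial^\gamma N_i(q_{i'})+o(1),\\
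\partial^\gamma F_j(p_{j'})&=t^{\,b'+b''-c-w(\gamma)}\big(\partial^\gamma N_j(q_{j'})+o(1)\big),\\
\partial^\gamma F_i(p_j)&=t^{\,b'-w(\gamma)}\big(\partial^\gamma G_i(q_j)+o(1)\big),\\
\partial^\gamma F_j(p_i)&=t^{\,b'-c}\big(\partial^\gamma G_j(q_i)+o(1)\big).
\end{align*}
Here $o(1)$ denotes a linear form in the unknowns $g$ whose coefficients tend to zero as $t\to\infty$. Divide each equation in \eqref{eq:compat} by the larger of the two powers of $t$ on its two sides, and let $t\to\infty$. The limit is the stated direct sum. Both consequences follow by semicontinuity.
\end{proof}

The numbers $b'$, $b''$ and $c$ can be chosen independently of each other. Ties can be resolved by a second degeneration.

\begin{lemma}\label{lem:ties}
Consider any subset of the equations of a crossing system. Let $v_i$ $(i\in J')$ and $v_j$ $(j\in J'')$ be real numbers such that no $v_i-v_j$ lies in $\{0,1,\dots,s\}$. Replace each tie by
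\[
\partial^\gamma G_i(q_j)=0\ \text{ if }\gamma_1<v_i-v_j,\qquad
\partial^\gamma G_j(q_i)=0\ \text{ if }\gamma_1>v_i-v_j.
\]
For general points, this does not decrease the dimension of the space of solutions.
\end{lemma}

\begin{proof}
Multiply the first coordinate of each $q_j$ with $j\in J''$ by $t$. Replace $G_i$ by $t^{v_i}G_i(X/t,Y,Z)$ and $G_j$ by $t^{v_j}G_j$. Equations that are not ties change by nonzero scalars. A tie becomes $t^{v_i-\gamma_1}\partial^\gamma G_i(q_j)=t^{v_j}\partial^\gamma G_j(q_i)$. Now let $t\to\infty$.
\end{proof}

\section{Dimension computations in low degree}\label{sec:low}

Put $\bar\mu=\lceil|\Delta_s|/2\rceil$.

\begin{proposition}\label{prop:low}
Let $\nu\ge1$ and $P\subseteq\Delta_e$. If
\[
|P|\ge(\nu-1)\bar\mu+s(e+1)\lceil\log_2\nu\rceil,
\]
then the equations \eqref{eq:compat} are independent on $D_P^\nu$ for general points.
\end{proposition}

\begin{proof}
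We use induction on $\nu$. For $\nu=1$ there are no equations. For $\nu\ge2$, let $\nu'=\lceil\nu/2\rceil$ and $\nu''=\lfloor\nu/2\rfloor$, and let $w$ be injective on $\Delta_e$ and on $\Delta_s$. Choose $c\notin w(\Delta_s)$ so that it divides $\Delta_s$ into two parts of size at most $\bar\mu$. Choose $b'$ and $b''$ so that
\[
|Q'|=\nu''\bar\mu+s(e+1),\qquad|Q''|=\nu'\bar\mu+s(e+1).
\]
The crossing system has no ties, so it is a direct sum of systems in one unknown form each. Their equations are independent by Corollary~\ref{cor:pack}.

Both $\lceil\log_2\nu'\rceil$ and $\lceil\log_2\nu''\rceil$ are at most $\lceil\log_2\nu\rceil-1$. Hence $(\nu',P')$ and $(\nu'',P'')$ satisfy the hypothesis, and Proposition~\ref{prop:split}(2) completes the induction.
\end{proof}

Taking $P=\Delta_e$ and using Lemma~\ref{lem:dual} and \eqref{eq:T}, we obtain the first formula.

\begin{theorem}\label{thm:low}
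Let $\A$ be general with $n\ge4$ planes. If $(n-1)\bar\mu+s(e+1)\lceil\log_2n\rceil\le|\Delta_e|$, then $(\ker\kappa_2)_d=0$ and $\dim\Sp=\TT(d)$.
\end{theorem}

\section{Dimension computations in high degree}\label{sec:high}

In this section we assume $s\ge1$ and put
\[
\mu=\left\lfloor\frac{|\Delta_s|-1}2\right\rfloor,\qquad\text{so that}\quad 1\le\mu\le\frac{(s+1)^2}2\le E.
\]
Write $\Gamma^-$, $\Gamma^0$ and $\Gamma^+$ for the subsets of $\Delta_s$ on which $\theta$ is negative, zero and positive. Then $\Gamma^0=\{(u,s-2u,u):0\le u\le s/2\}$ and
\begin{equation}\label{eq:halves}
\mu-(s+1)\le|\Gamma^-|=|\Gamma^+|\le\mu\le|\Gamma^-\cup\Gamma^0|.
\end{equation}

We will use two of the planes to reduce to tuples supported on $\Delta_e^\circ$. The integrable tuples that remain form a space of dimension $k^2$, so our goal is the bound $\phi\le k^2$. We begin with sets of monomials that support no compatible tuple at all.

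\subsection{Monomials away from one side}

\begin{proposition}\label{prop:oneside}
Let $P\subseteq\Delta_e^\circ$. Suppose that $\beta_1\ge s$ for all $\beta\in P$, or that $\beta_3\ge s$ for all $\beta\in P$. If $\nu\ge1$ and
\[
\nu\mu\ge|P|+100E\log_2(2\nu),
\]
then $\phi(\nu,P)=0$.
\end{proposition}

\begin{proof}
By symmetry we may assume that $\beta_1\ge s$ on $P$. We use induction on $\nu$. The hypothesis forces $\nu\ge100$, so there is nothing to prove for smaller $\nu$.

Let $\nu_1=\lfloor\nu/2\rfloor$. It suffices to show that $\phi(2\nu_1,P)=0$, since any $2\nu_1$ members of a compatible tuple form a compatible tuple. We have $\nu\mu\ge700E$, so $\nu_1\mu\ge300E$, and therefore $k/\nu_1\le(s+1)/600$. Hence the integer
\[
a=\lceil k/\nu_1\rceil
\]
satisfies $1\le a\le(s+1)/2$.

Let $w(\beta)=\theta(\beta)+\beta_1/(e+1)$. It orders $\Delta_s$ and $\Delta_e$ first by $\theta$ and then by $\beta_1$. The first element of $\Delta_s$ with $\theta=a-1$ is $\gamma^*=(a-1,s-a+1,0)$. Let $\Gamma'$ be the shortest initial segment of $\Delta_s$ that contains $\gamma^*$ and has at least $\mu$ elements, and let $\Gamma''=\Delta_s\setminus\Gamma'$.

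By \eqref{eq:halves}, the set $\Gamma''$ contains every $\gamma\in\Delta_s$ with $\theta(\gamma)\ge a$, and $|\Gamma'|\le\mu+(a-1)(s+1)+1$. Since $|\Delta_s|\ge2\mu+1$ and $\nu_1(a-1)<k$, we get
\begin{equation}\label{eq:sizes}
\nu_1|\Gamma'|\ge\nu_1\mu,\qquad\nu_1|\Gamma''|\ge\nu_1\mu-E.
\end{equation}
Apply Proposition~\ref{prop:split} with $\nu'=\nu''=\nu_1$. Take $c$ strictly between $w(\Gamma')$ and $w(\Gamma'')$, and choose $b'$ and $b''$ so that
\[
|Q'|=|Q''|=\min\{|P|,\ \nu_1\mu-84E\}.
\]
There are no ties, so the crossing system says that $G_i\in U(Q';(\Gamma')^{\nu_1})$ and $G_j\in U(Q'';(\Gamma'')^{\nu_1})$. We show that both spaces vanish.

By \eqref{eq:sizes} and the mirror image of Proposition~\ref{prop:half}, a nonzero $G_j$ has $\deg_XG_j<(s+a)/2\le s$. Every monomial in $D_P$ is divisible by $X^s$, so $G_j=0$.

Since $\Gamma^-\subseteq\Gamma'$, Proposition~\ref{prop:half} with the parameter $1$ shows that a nonzero $G_i$ has $\deg_ZG_i\le s/2$. For $0\le\alpha\le s/2$ and $0\le u<a$, the exponent $(u,s-\alpha-u,\alpha)$ lies in $\Delta_s$. It either equals $\gamma^*$ or has $\theta\le a-2$, so it lies in $\Gamma'$. As $\nu_1a\ge k$, Lemma~\ref{lem:rows} gives $G_i=0$.

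Finally, each of $P'$ and $P''$ is either empty or has size
\[
|P|-\nu_1\mu+84E\le\nu_1\mu+85E-100E\log_2(2\nu)\le\nu_1\mu-100E\log_2(2\nu_1).
\]
By induction $\phi(\nu_1,P')=\phi(\nu_1,P'')=0$, and Proposition~\ref{prop:split}(1) gives $\phi(2\nu_1,P)=0$.
\end{proof}

\subsection{Counting the solutions along two sides}

\begin{proposition}\label{prop:ksquared}
If $\nu\ge1$ and $\nu\mu\ge\frac12|\Delta_e|+100E\log_2(2\nu)$, then $\phi(2\nu,\Delta_e^\circ)\le k^2$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:split} to $P=\Delta_e^\circ$ with
\[
\nu'=\nu''=\nu,\qquad w=\theta,\qquad c=0,\qquad b'=-s+\tfrac12,\qquad b''=s-\tfrac12.
\]
Then $\beta_3\ge s$ on $P'$ and $\beta_1\ge s$ on $P''$, and each of these sets has at most $\frac12|\Delta_e|$ elements. By Proposition~\ref{prop:oneside}, $\phi(\nu,P')=\phi(\nu,P'')=0$. It remains to show that the solutions of the crossing system form a space of dimension at most $k^2$.

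Each of $Q'$ and $Q''$ has at most $\frac12|\Delta_e|+E$ elements, so
\begin{equation}\label{eq:room}
\nu\mu\ge|Q'|+99E,\qquad\nu\mu\ge|Q''|+99E.
\end{equation}
The equations with $\gamma\in\Gamma^-$ involve only the $G_i$, those with $\gamma\in\Gamma^+$ involve only the $G_j$, and those with $\gamma\in\Gamma^0$ are ties.

\smallskip
\noindent\emph{Case 1: $\nu<k$.}
Choose integers $a_i$ $(i\in J')$ and $a_j$ $(j\in J'')$, each equal to $\lfloor k/\nu\rfloor$ or $\lceil k/\nu\rceil$, with
\[
\sum_{i\in J'}a_i=\sum_{j\in J''}a_j=k.
\]
Put $\tau_{ij}=1$ if $a_i\le a_j$, and $\tau_{ij}=0$ otherwise. Apply Lemma~\ref{lem:ties} with $v_i=(s+1)(1-2a_i)$ and $v_j=-2(s+1)a_j$. All ties of the pair $(i,j)$ then become conditions on $G_i$ if $\tau_{ij}=1$, and conditions on $G_j$ if $\tau_{ij}=0$.

Fix $i\in J'$. Since $\nu<k$, \eqref{eq:halves} gives $\nu|\Gamma^-|\ge\nu\mu-E$. By \eqref{eq:room} and Proposition~\ref{prop:half}, a nonzero $G_i$ has $\deg_ZG_i\le s/2$. For $0\le\alpha\le s/2$, Lemma~\ref{lem:rows} applies with $m_j=\alpha+\tau_{ij}$. So $G_i$ lies in a space of dimension at most
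\[
\sum_{\alpha\ge0}\Big(\sum_{j\in J''}(a_j-\alpha-\tau_{ij})\Big)_+
\le\sum_{j\in J''}\binom{a_j+1-\tau_{ij}}2.
\]
By the mirror argument, $G_j$ lies in a space of dimension at most $\sum_{i\in J'}\binom{a_i+\tau_{ij}}2$. In each of the three cases $a_j-a_i\in\{-1,0,1\}$ we have
\[
\binom{a_j+1-\tau_{ij}}2+\binom{a_i+\tau_{ij}}2=a_ia_j.
\]
The total dimension is therefore at most $\sum_{i,j}a_ia_j=k^2$.

\smallskip
\noindent\emph{Case 2: $\nu\ge k$.}
Let $\gamma^0=(0,s,0)$, and first omit the ties with $\gamma=\gamma^0$. Let $W$ be the space of tuples in which no $G_i$ involves $Z$ and no $G_j$ involves $X$. Every remaining derivative applied to a $G_i$ has $\gamma_3\ge1$, and every remaining derivative applied to a $G_j$ has $\gamma_1\ge1$. So all tuples in $W$ solve the remaining equations.

We claim that there are no other solutions. Apply Lemma~\ref{lem:ties} with $v_i=\lfloor s/4\rfloor+\frac12$ and $v_j=0$. This divides $\Delta_s\setminus\{\gamma^0\}$ into a set $\Gamma'\supseteq\Gamma^-$ of conditions on the $G_i$ and a set $\Gamma''\supseteq\Gamma^+$ of conditions on the $G_j$. Their sizes differ by at most one, so both are at least $\mu$. By \eqref{eq:room} and Proposition~\ref{prop:half}, a nonzero $G_i$ has $\deg_ZG_i\le s/2$. For $1\le\alpha\le s/2$ we have $(0,s-\alpha,\alpha)\in\Gamma^-$. Since $\nu\ge k$, Lemma~\ref{lem:rows} with $m_j=1$ shows that $G_i$ does not involve $Z$. Similarly $G_j$ does not involve $X$. So the solution space has dimension at most $\dim W$, which proves the claim.

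Now impose on $W$ the omitted equations
\[
\partial_Y^sG_i(q_j)=\partial_Y^sG_j(q_i)\qquad(i\in J',\ j\in J'').
\]
The forms in $D_{Q'}$ that do not involve $Z$ make up a space of dimension at most $k$. By Lemma~\ref{lem:rows} with $\alpha=0$ and $m_j=1$, the map $G\mapsto(\partial_Y^sG(q_j))_{j\in J''}$ is injective on this space. Let $V''\subseteq\RR^{J''}$ be its image, and define $V'\subseteq\RR^{J'}$ symmetrically. A solution is then determined by the matrix $(\partial_Y^sG_i(q_j))_{i,j}$. The rows of this matrix lie in $V''$ and its columns lie in $V'$. So it lies in $V'\otimes V''$, which has dimension at most $k^2$.
\end{proof}

\subsection{Vanishing of the first Koszul homology}

\begin{theorem}\label{thm:high}
Let $\A$ be general with $n\ge4$ planes. If $n\mu\ge|\Delta_e|+250E\log_2n$, then $(\HK_1)_d=0$ and $\dim\Sp=\PP(d)$.
\end{theorem}

\begin{proof}
The hypothesis forces $n\ge250$. Let $\nu=\lfloor n/2\rfloor-1\ge(n-3)/2$. Then
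\[
\nu\mu\ge\tfrac12|\Delta_e|+125E\log_2n-\tfrac32E,
\]
so Proposition~\ref{prop:ksquared} applies.

Suppose first that $n=2\nu+2$. By semicontinuity we may take $\ell_{n-1}=x$ and $\ell_n=z$, with the other forms general. Let $(F_1,\dots,F_n)$ be compatible. Since $x^k,z^k$ is a regular sequence, the pair $(F_{n-1},F_n)$ is integrable. After subtracting an integrable tuple we may assume that $F_{n-1}=F_n=0$. Compatibility now gives $\partial_X^kF_i=\partial_Z^kF_i=0$, so $F_i\in D_{\Delta_e^\circ}$ for all $i$. By Proposition~\ref{prop:ksquared}, the compatible tuples with $F_{n-1}=F_n=0$ form a space of dimension at most $k^2$.

This space contains the tuple $(\ell_i^k\circ F)_i$ for every $F\in D_d$ of degree less than $k$ in each of $X$ and $Z$. As $d\ge2k$, these $F$ form a space of dimension $k^2$. The map $F\mapsto(\ell_i^k\circ F)_i$ is injective, because $(\HK_0)_d=0$. So every compatible tuple is integrable.

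Suppose next that $n=2\nu+3$, and let $(F_1,\dots,F_n)$ be compatible. By the even case we may assume that $F_1=\dots=F_{n-1}=0$. By the even case again, there is $F\in D_d$ with $F_i=\ell_i^k\circ F$ for $2\le i\le n$. Theorem~\ref{thm:CDM}(2), applied to $\ell_2,\dots,\ell_{n-1}$, gives $F=0$. Hence $F_n=0$.

In both cases the result follows from Lemma~\ref{lem:dual} and \eqref{eq:P}.
\end{proof}

\section{The threshold and complete dimension computations}\label{sec:threshold}

We now combine the two ranges.

\begin{theorem}\label{thm:explicit}
Let $\A$ be a general central arrangement of $n\ge4$ planes in $\RR^3$, and let $d\ge2r+2$. Put
\[
\delta=n\binom{d-2r}2-2\binom{d-r+1}2,\qquad
\omega=2n+500\,(d-2r-1)(d-r)\log_2n.
\]
\begin{enumerate}
\item If $\delta\le-\omega$, then $(\ker\kappa_2)_d=0$ and $\dim\Sp=\TT(d)$.
\item If $\delta\ge\omega$, then $(\HK_1)_d=0$ and $\dim\Sp=\PP(d)$.
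\end{enumerate}
\end{theorem}

\begin{proof}
We have $\delta=n|\Delta_s|-2|\Delta_e|$ and $\omega=2n+500E\log_2n$. If $\delta\le-\omega$, then
\[
n\bar\mu\le\tfrac n2(|\Delta_s|+1)\le|\Delta_e|-250E\log_2n,
\]
and Theorem~\ref{thm:low} applies. If $\delta\ge\omega$, then $s\ge1$ and
\[
n\mu\ge\tfrac n2(|\Delta_s|-2)\ge|\Delta_e|+250E\log_2n,
\]
and Theorem~\ref{thm:high} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $C\ge1$, the inequality between the arithmetic and geometric means gives $d_0+\eta>2r+1$. So the degrees $d\le2r+1$ are covered by \eqref{eq:T}, and we assume $d\ge2r+2$.

Choose $n_0$ so that $1004(\log_2n)/n\le\frac12$ for all $n\ge n_0$. If $C$ is large enough, then for $4\le n<n_0$ we have $d_0-\eta<0$ and $d_0+\eta>4r+2$. For these $n$ the statement follows from Theorem~\ref{thm:CDM}(3).

Let $n\ge n_0$. Put $u=s+\frac32$ and $u_0=k\sqrt{2/n}$, so that $d-d_0=u-u_0$. Then
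\[
\delta=\frac n2(u^2-u_0^2)-2ku-u^2-\frac{n-2}8,\qquad E\le u(k+u),
\]
and therefore
\[
\Big|\delta-\frac n2(u^2-u_0^2)\Big|+\omega\le3n+502\,u(k+u)\log_2n.
\]
Dividing by $\frac n2(u+u_0)$, we see that $|\delta|\ge\omega$, and that $\delta$ has the sign of $u-u_0$, as soon as
\[
|u-u_0|\ge\frac6{u_0}+\frac{1004\,(k+u)\log_2n}n.
\]
Since $k+u\le2k+|u-u_0|$, this holds whenever
\[
|u-u_0|\ge\frac{12}{u_0}+\frac{4016\,k\log_2n}n.
\]
The right side is at most $\eta$ for large $C$. Theorem~\ref{thm:explicit} completes the proof.
\end{proof}

In the two corollaries below, $C$ is the constant chosen in this proof.

\begin{corollary}\label{cor:post}
In the setting of Theorem~\ref{thm:main}, each of the following numbers differs from $d_0$ by at most $\eta+1$:
\begin{enumerate}
\item the least degree of a spline that is not in the $R$-module generated by the products of at most two of the truncated powers $(\ell_i)_+^{r+1}$;
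\item the postulation number of the spline module.
\end{enumerate}
\end{corollary}

\begin{proof}
For $d\ge2k$ we have
\[
\PP(d)-\TT(d)=|\Delta_d|+\frac n2\big(\delta-|\Delta_s|\big).
\]

(1) Theorem~\ref{thm:main} gives the lower bound. For the upper bound, let $d$ be the least integer above $d_0+\eta$. If $n\ge n_0$, then $\delta\ge\omega>|\Delta_s|$, so $\dim\Sp=\PP(d)>\TT(d)$. If $n<n_0$, then $d\ge3k$, so $(\ker\kappa_2)_d$ contains nonzero Koszul boundaries. Again $\dim\Sp>\TT(d)$, by \eqref{eq:T}.

(2) Theorem~\ref{thm:main} gives the upper bound. Since
\[
\TT(2r+1)-\PP(2r+1)=n\binom{r+2}2-\binom{2r+3}2>0,
\]
the postulation number is at least $2r+1$. Let $d$ be the greatest integer below $d_0-\eta$. If $d\le2r+1$, we are done. Otherwise $n\ge n_0$ and $\delta\le-\omega<-6|\Delta_s|$. Using $|\Delta_d|\le4|\Delta_e|=2(n|\Delta_s|-\delta)$, we get
\[
\PP(d)-\TT(d)\le\Big(\frac n2-2\Big)\delta+\frac{3n}2|\Delta_s|<0.
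\]
So $\dim\Sp\ne\PP(d)$.
\end{proof}

\begin{corollary}\label{cor:almost}
There is an absolute constant $C'$ with the following property. Let $n\ge4$ and $1\le K\le n$. For all but at most
\[
C'\left(\frac{K^2}n+\sqrt n\right)\log n
\]
of the integers $r$ with $1\le r+1\le K$, a general central arrangement of $n$ planes satisfies, for every $d\ge0$,
\[
\dim\Sp=\begin{cases}\TT(d)&\text{if }d<d_0,\\ \PP(d)&\text{if }d>d_0,\end{cases}
\]
and $d_0$ is not an integer. In particular, if $K=n^{1-\epsilon}$ with $0<\epsilon<\frac12$ fixed, the proportion of exceptions tends to zero as $n\to\infty$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to count the $k\le K$ for which $k\sqrt{2/n}$ lies within $\eta$ of $\frac12+\ZZ$. Group them according to $j=\lfloor k\sqrt{2/n}\rfloor$. At most $\sqrt n$ values of $k$ have $j=0$. For $j\ge1$ we have
\[
\eta\le\eta_j=C\left(\frac{K\log n}n+\frac{\sqrt2}j\right),
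\]
and at most $\eta_j\sqrt{2n}+1$ values of $k$ satisfy $|k\sqrt{2/n}-j-\frac12|\le\eta_j$. Summing over $1\le j\le K\sqrt{2/n}$ gives the bound.
\end{proof}

\begin{remark}
By semicontinuity, the statements about $\ker\kappa_2$ and $\HK_1$ in Theorem~\ref{thm:explicit} also hold for $n$ general ternary forms of degree $r+1$. See \cite{FL} for background on the Koszul homology of general forms.
\end{remark}

We close with an example showing that the exceptional interval cannot be removed altogether.

\begin{example}\label{ex:zero}
Let $r\ge1$, $d=2r+2$ and $N=\binom{r+3}2$, and let $\A$ be general with $n\ge N+2$ planes. The space $(\ker\kappa_2)_d$ is the second exterior power of the space of linear relations among the $\ell_i^k$, so it has dimension $\binom{n-N}2>0$. By \cite[Corollary 7.2]{CDM},
\[
\dim(\HK_1)_d=\binom{N+1}2-\binom{2r+4}2>0.
\]
Hence $\dim\Sp$ exceeds both $\TT(d)$ and $\PP(d)$. Here $\delta=n-2N$, so the quantity $\omega$ in Theorem~\ref{thm:explicit} must contain a term of order $n$.
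\end{example}

\begin{thebibliography}{99}

\bibitem{Bil} L. J. Billera, \emph{Homology of smooth splines: generic triangulations and a conjecture of Strang}, Trans. Amer. Math. Soc. \textbf{310} (1988), 325--340.

\bibitem{CDM} C. Checa, M. DiPasquale, P. Maz\'on, T. T. Nguyen, L. Sega, P. Udanshive, A. Van Tuyl and N. Villamizar, \emph{Trivariate splines on fans of hyperplane arrangements and Koszul homology}, arXiv:2606.18298 (2026).

\bibitem{CW} C. K. Chui and R. H. Wang, \emph{On smooth multivariate spline functions}, Math. Comp. \textbf{41} (1983), 131--142.

\bibitem{CM} C. Ciliberto and R. Miranda, \emph{Degenerations of planar linear systems}, J. Reine Angew. Math. \textbf{501} (1998), 191--220.

\bibitem{Dra} J. Draisma, \emph{A tropical approach to secant dimensions}, J. Pure Appl. Algebra \textbf{212} (2008), 349--363.

\bibitem{Dum} M. Dumnicki, \emph{Reduction method for linear systems of plane curves with base fat points}, arXiv:math/0606716 (2006).

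\bibitem{EI} J. Emsalem and A. Iarrobino, \emph{Inverse system of a symbolic power, I}, J. Algebra \textbf{174} (1995), 1080--1090.

\bibitem{FL} R. Fr\"oberg and C. L\"ofwall, \emph{Koszul homology and Lie algebras with application to generic forms and points}, Homology Homotopy Appl. \textbf{4} (2002), 227--258.

\bibitem{GS} A. V. Geramita and H. Schenck, \emph{Fat points, inverse systems, and piecewise polynomial functions}, J. Algebra \textbf{204} (1998), 116--128.

\bibitem{LS} M.-J. Lai and L. L. Schumaker, \emph{Spline Functions on Triangulations}, Cambridge University Press, 2007.

\bibitem{Nag} OpenAI, \emph{Nagata's conjecture for plane curves}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Roe} J. Ro\'e, \emph{Limit linear systems and applications}, arXiv:math/0602213 (2006).

\bibitem{SS} H. Schenck and M. Stillman, \emph{Local cohomology of bivariate splines}, J. Pure Appl. Algebra \textbf{117/118} (1997), 535--548.

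\bibitem{Sch} J. T. Schwartz, \emph{Fast probabilistic algorithms for verification of polynomial identities}, J. ACM \textbf{27} (1980), 701--717.

\bibitem{Whi} W. Whiteley, \emph{Some matroids from discrete applied geometry}, in: Matroid Theory, Contemp. Math. \textbf{197}, Amer. Math. Soc., 1996, 171--311.

\end{thebibliography}

\end{document}
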